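\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{indentfirst,float,amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newenvironment{proofbody}{\par\noindent\ignorespaces}{\qed\par\medskip}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ba}{\boldsymbol a}
\newcommand{\bb}{\boldsymbol b}
\newcommand{\bc}{\boldsymbol c}
\newcommand{\bd}{\boldsymbol d}
\newcommand{\bt}{\boldsymbol t}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\by}{\boldsymbol y}
\newcommand{\bz}{\boldsymbol z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}

\title{Only Harmonic Cross-Ratios Force Full Decoding:\\ Nonlinear Codes for the Four-Line Instance}
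\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Three users hold $\ba$, $\bb$ and $\ba+\bb$ over a finite field of characteristic $p$, and each sends one message so that a server can compute $\ba+\lambda\bb$ without error. Sun proved that the least sum-rate, called the capacity, is $3/2$ when $\lambda$ is outside the prime subfield, and is $2$, the cost of sending all the data, when $\lambda$ is harmonic. For the other $\lambda$ it was left open whether sum-rate $2$ can always be beaten, already for $p=7$. We show that it can: over every finite field, the capacity is $2$ if and only if $\lambda$ is harmonic. The gap is uniform. The non-harmonic capacity is at most $1.98$, apart from two cross-ratios in characteristic $13$, for which a code built on the Shannon capacity of the $13$-cycle gives less than $1.9996$. For $p=7$ the known interval $[12/7,2]$ shrinks to $[9/5,\,3-\log_78]$. We also prove the converse $3/2+(3-o(1))/(4\log_2h)$, where $h<p$ is the height of $\lambda$. Its constant is large enough to show that allowing vanishing error strictly lowers the capacity for all but boundedly many $\lambda$ in each prime field. Vanishing error also lowers the harmonic capacity when $p\geq5$.
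\end{abstract}

\allowdisplaybreaks
\emergencystretch=3em

\section{Introduction}\label{sec:intro}

A server that needs one linear function of distributed data can always collect all the data and evaluate the function itself. The first question about any distributed computation problem is whether coding can do better than this. We answer it completely for the \emph{four-line instance} of Sun~\cite{Sun}, the smallest linear computation problem in which the answer depends on the arithmetic of the coefficients.

In this instance, users $1$, $2$ and $3$ observe $\ba$, $\bb$ and $\ba+\bb$ over $\Fq$, $q=p^n$, and the demand is $\ba+\lambda\bb$. The parameter $\lambda\in\Fq\setminus\{0,1\}$ is the cross-ratio of the four linear forms, and it is \emph{harmonic} if $\lambda=-1$, $\lambda=2$ or $2\lambda=1$. The capacity $C$ is the infimum of the total number of symbols sent per computed symbol by a zero-error code. Decoding all the data costs $2$, and the cut-set bound is $3/2$.

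\subsection{What was known}

The main theorem of~\cite{Sun} has three cases: $C=3/2$ for $\lambda\notin\Fp$; $C=2$ for harmonic $\lambda$; and
\begin{equation}\label{eq:old}
\frac32+\frac{3}{4p-2}\ \leq\ C\ \leq\ 2\qquad\text{for non-harmonic }\lambda\in\Fp.
\end{equation}
In the third case, codes linear over $\Fq$ or over $\Fp$ cannot go below $2$~\cite{Sun}. Con and Tamo~\cite{Con_Tamo} introduced nonlinear codes whose bins are arithmetic progressions, and these approach $3/2$ for almost all $\lambda$ as $p\to\infty$. The set alignment scheme of~\cite{Sun_generic} treats random coefficients in higher dimension, again in the limit of a large field. These results do not decide whether $C<2$ for each non-harmonic $\lambda$. The smallest undecided case singled out in~\cite{Sun} is $p=7$, $\lambda\in\{3,5\}$, with $C\in[12/7,2]$.

\subsection{Main result and techniques}

Our main result (Theorem~\ref{thm:main}) is that $C=2$ only for harmonic $\lambda$, and that no four-line instance has capacity in $[1.9996,2)$. It rests on two constructions and is accompanied by a new converse.

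\begin{enumerate}
\item \emph{Intervals and digits: $C\leq1.98$.} Each user covers its observations by translates of one set, and the three sets are chosen so that every ambiguity left to the server cancels in the demand. Intervals of unequal lengths, used as digits, give suitable sets for every non-harmonic $\lambda\in\Fp$ except $\lambda\in\{4,10\}$ for $p=13$ (Theorem~\ref{thm:intervals}).
\item \emph{Characteristic $13$: $C<1.9996$.} Here the intervals fall short. A configuration in $\F_{13}^2$ leaves an ambiguity described by the $13$-cycle, and the Shannon capacity of that cycle is just large enough to remove it at a profit (Theorem~\ref{thm:thirteen}).
\item \emph{A converse from addition chains.} A Brunn--Minkowski type inequality for the bins of two users gives $C\geq 3/2+(3-o(1))/(4\log_2h)$, where $h<p$ is the size of the smallest integer coefficients describing the instance (Theorem~\ref{thm:converse}).
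\end{enumerate}
The exact value of $C$ for non-harmonic $\lambda\in\Fp$ remains undetermined.

Several ingredients are borrowed. Aligning progressions along the direction that the demand does not see is the idea of~\cite{Con_Tamo}. Random covering is standard, as is the use of digit expansions to control solutions of linear equations~\cite{Ruzsa}. The converse starts from two properties of bins found in~\cite{Sun} and uses the lemma of Petridis~\cite{Petridis}. That sums of dilates grow with an exponent logarithmic in the coefficients is due to Bukh~\cite{Bukh}. The point here is the leading constant, which we obtain by splitting a product set into sums and fibers, in the spirit of~\cite{GGMT}.

\emph{Vanishing error.} It is asked in~\cite{Sun} whether the harmonic capacity remains $2$ under vanishing error, and whether the two error criteria agree for $\lambda\in\Fp$. Both answers are negative. The vanishing-error capacity is strictly below $C$ for harmonic $\lambda$ when $p\geq5$, and for every $\lambda\in\Fp$ of large height (Theorem~\ref{thm:ve}).

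\subsection{Connection to repair}

As explained in~\cite{Sun}, the four-line instance is the repair problem for one node of a scalar linear $[4,2]$ MDS code. Theorem~\ref{thm:main} therefore lists all such codes, over all finite fields, for which downloading two whole nodes is optimal: those whose four evaluation points are harmonic. For every other code, joint repair of many codewords saves a fraction of the bandwidth that is bounded below independently of the field.

\section{Problem Statement}\label{sec:model}

We recall the model of~\cite{Sun} and then rewrite it symmetrically in the three users.

\subsection{Codes and capacity}

A code of block length $L$ has inputs $(\ba,\bb)\in\Fq^L\times\Fq^L$. User $k$ maps its observation to a message in a finite set $\cX_k$ and has rate $R_k=L^{-1}\log_q|\cX_k|$. A \emph{bin} of user $k$ consists of all its observations that share a message. The code is \emph{zero-error} if, on every input, the three messages determine $\by=\ba+\lambda\bb$. The \emph{capacity} $C$ is the infimum of $R_1+R_2+R_3$ over zero-error codes of all block lengths.

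For sets $P,Q$ and an integer $c$, we write $P+Q=\{a+b:a\in P,\ b\in Q\}$ and $cP=\{ca:a\in P\}$. Thus $cP$ is always a dilate, never an iterated sum.

\subsection{Symmetric form and height}\label{sec:height}

Let $\lambda\in\Fp\setminus\{0,1\}$. Rescale the observations to $\bx_1=-\ba/\lambda$, $\bx_2=\bb$ and $\bx_3=(\ba+\bb)/(1-\lambda)$. The inputs are then the solutions of
\begin{equation}\label{eq:sym}
\alpha_1\bx_1+\alpha_2\bx_2+\alpha_3\bx_3=\boldsymbol 0,\qquad \alpha=(\alpha_1,\alpha_2,\alpha_3)=(-\lambda,\,1,\,\lambda-1).
\end{equation}
The $\alpha_k$ are nonzero and add to $0$. We have $\by=\lambda(\bx_2-\bx_1)$, and $\alpha_i(\bx_i-\bx_j)+\alpha_k(\bx_k-\bx_j)=\boldsymbol 0$ for distinct $i,j,k$. So each difference $\bx_i-\bx_j$ is a fixed nonzero multiple of the demand.

A \emph{lift} of $\lambda$ is a triple $m\in\Z^3$ with $m_1+m_2+m_3=0$ whose reduction modulo $p$ is a nonzero multiple of $\alpha$. The \emph{height} $h$ of $\lambda$ is the least value of $\max_k|m_k|$ over all lifts. Reading $\lambda$ as an integer in $[2,p-1]$ shows that $h<p$. Fix a lift attaining $h$. Its entries are nonzero and have no common factor, so up to order and a common sign it is
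\begin{equation}\label{eq:lift}
(u,v,-h),\qquad 1\leq u\leq v,\quad u+v=h,\quad \gcd(u,h)=1.
\end{equation}
The cross-ratio is harmonic exactly when two of the $\alpha_k$ coincide, that is, when $h=2$. A non-harmonic $\lambda\in\Fp$ has $h\geq3$ and $p\geq7$.

\begin{lemma}[Short relations]\label{lem:short}
If $d\in\Z^3$ satisfies $\sum_k\alpha_kd_k=0$ in $\Fp$ and $|d_i-d_j|<h$ for all $i,j$, then $d_1=d_2=d_3$.
\end{lemma}

\begin{proof}
Put $m=(d_2-d_3,\,d_3-d_1,\,d_1-d_2)$. The hypothesis reads $\alpha_2m_1=\alpha_1m_2$ in $\Fp$. Both $m$ and $\alpha$ have sum zero, so $m$ reduces to a multiple of $\alpha$. Since $\max_k|m_k|<h$, the triple $m$ is not a lift, so this multiple is zero. As $h<p$, we get $m=0$.
\end{proof}

An \emph{addition chain} of length $\ell$ is a list of integers $1=c_0,c_1,\ldots,c_\ell$ in which every $c_j$ with $j\geq1$ is the sum of two earlier, possibly equal, terms. Let $\ell(\lambda)$ be the least length of a chain containing $u$, $v$ and $h$. By a theorem of Yao~\cite{Yao}, any three positive integers not exceeding $h$ lie in a common chain of length at most $\log_2h+O(\log h/\log\log h)$. Each step at most doubles the largest term, so
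\begin{equation}\label{eq:yao}
\ell(\lambda)=(1+o(1))\log_2h\qquad\text{as }h\to\infty.
\end{equation}

\section{Main results: the non-harmonic cross-ratios}\label{sec:results}

We state the main theorem, then the packing problem behind our codes and its two solutions, and finally the converse.

\subsection{The main theorem}

\begin{theorem}[Optimality of decoding all the data]\label{thm:main}
Let $q=p^n$ and $\lambda\in\Fq\setminus\{0,1\}$. Then $C=2$ if and only if $\lambda$ is harmonic. More precisely, for non-harmonic $\lambda\in\Fp$,
\begin{equation*}
\frac32+\frac{3}{4\ell(\lambda)+22}\ \leq\ C\ <\ 1.9996,
\end{equation*}
and $C\leq1.98$ unless $p=13$ and $\lambda\in\{4,10\}$. For $p=7$ and $\lambda\in\{3,5\}$, we have $9/5\leq C\leq3-\log_78<1.932$.
\end{theorem}

The values of $C$ for harmonic $\lambda$ and for $\lambda\notin\Fp$ are those of~\cite{Sun} quoted in the introduction. The upper bounds are Example~\ref{ex:seven} and Theorems~\ref{thm:intervals} and~\ref{thm:thirteen}, and the lower bounds are Theorem~\ref{thm:converse}. Table~\ref{tab:summary} compares them with the earlier bounds.

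\begin{table}[H]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{lll}
\toprule
non-harmonic $\lambda\in\Fp$ & in~\cite{Sun} & here\\
\midrule
upper bound valid for every $\lambda$ & $2$ & $1.9996$\\
the same, without $p=13$, $\lambda\in\{4,10\}$ & $2$ & $1.98$\\
$p=7$ & $[12/7,\,2]$ & $[9/5,\,1.932]$\\
lower bound on $C-3/2$ & $3/(4p-2)$ & $(3-o(1))/(4\log_2h)$\\
\bottomrule
\end{tabular}
\caption{Bounds on the zero-error capacity in the case~\eqref{eq:old}.}\label{tab:summary}
\end{table}

\subsection{Aligned triples}

Let $G$ be a nonzero finite vector space over $\Fp$. Nonempty sets $\cA_1,\cA_2,\cA_3\subseteq G$ form an \emph{aligned triple} if, for all $z_k,z_k'\in\cA_k$,
\begin{equation}\label{eq:aligned}
\sum_k\alpha_kz_k=\sum_k\alpha_kz_k'\quad\Longrightarrow\quad z_1-z_1'=z_2-z_2'=z_3-z_3'.
\end{equation}
In words, the weighted sum determines $(z_1,z_2,z_3)$ up to a common shift. The \emph{size} of the triple is $|\cA_1||\cA_2||\cA_3|$. Scaling $\alpha$ or permuting its entries does not change which sizes are possible.

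\begin{proposition}[Codes from aligned triples]\label{prop:cover}
An aligned triple of size $s$ in $G$ gives $C\leq3-\log s/\log|G|$.
\end{proposition}

The proof is in Section~\ref{sec:proof_cover}. Each user names a translate of its set that contains its observation. From~\eqref{eq:sym} the server learns the weighted sum of the three offsets, and a common shift of the offsets does not affect the demand. To beat sum-rate $2$, it is thus enough to find one aligned triple with $s>|G|$.

\begin{example}[Characteristic seven]\label{ex:seven}
For $p=7$ and $\lambda\in\{3,5\}$, the triple $\alpha$ is a permutation of $(1,2,4)$. Take $\cA_k=\{0,1\}\subseteq\F_7$ for all $k$. The integers $z_1+2z_2+4z_3$ are $0,1,\ldots,7$. Modulo $7$, only $(0,0,0)$ and $(1,1,1)$ collide, and they differ by a common shift. The size is $8$, so $C\leq3-\log_78$.
\end{example}

\begin{theorem}[Intervals and digits]\label{thm:intervals}
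Let $\lambda\in\Fp\setminus\{0,1\}$ be non-harmonic, with $\lambda\notin\{4,10\}$ if $p=13$. Then $\Fp$ contains an aligned triple of size at least $p^{1.02}$. Hence $C\leq1.98$.
\end{theorem}

The proof is in Section~\ref{sec:proof_intervals}. When $h$ is about $\sqrt p$, three intervals of length about $h/2$ suffice. When $h$ is smaller, we work over the integers with the lift~\eqref{eq:lift} and repeat a gain in every digit.

\subsection{Two cross-ratios in characteristic thirteen}

For $p=13$ and $\lambda\in\{4,10\}$, the intervals reach only size $12$. We pass to dimension $6$.

\begin{theorem}[Characteristic thirteen]\label{thm:thirteen}
For $p=13$ and $\lambda\in\{4,10\}$, the space $\F_{13}^6$ contains an aligned triple of size $27^3\cdot247=4861701$, while $13^6=4826809$. Hence $C<1.9996$.
\end{theorem}

The proof is in Section~\ref{sec:proof_thirteen}. We give an aligned triple of size $27$ in $\F_{13}^2$ whose weighted sums meet each vertical line in one point or in two adjacent points. Vertical translates of it can then be packed as edges are packed in the $13$-cycle. One cycle holds $6$ disjoint edges, and $27\cdot6<13^2$. Three coordinates together hold $247$ translates, and $27\cdot247^{1/3}>13^2$.

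\subsection{The converse}

\begin{theorem}[Converse]\label{thm:converse}
For $\lambda\in\Fp\setminus\{0,1\}$, every zero-error code satisfies
\begin{equation}\label{eq:converse}
R_1+R_2+R_3\ \geq\ \frac32+\frac{3}{4\ell(\lambda)+22}\ =\ \frac32+\frac{3-o(1)}{4\log_2h},
\end{equation}
where $o(1)\to0$ as $h\to\infty$, uniformly in $q$. For $p=7$ and $\lambda\in\{3,5\}$, the sum-rate is at least $9/5$.
\end{theorem}

The proof is in Section~\ref{sec:proof_converse}. Two bins have few differences, because the third message determines the demand. On the other hand, dilating them by the entries of a lift makes all their sums distinct. For a single set, an addition chain leads from the plain sumset to the dilated one at the cost of one doubling constant per step. The fibering argument extends this to two different sets with no loss in the leading term.

\section{Proofs for the non-harmonic cross-ratios}\label{sec:proofs}

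\subsection{Proof of Proposition~\ref{prop:cover}}\label{sec:proof_cover}

\begin{proofbody}
\emph{Covering.} Let $N$ be a multiple of $n$, and identify $G^N$ with $\Fq^L$ as a vector space over $\Fp$, where $q^L=|G|^N$. Put $M_k=\lfloor(|G|/|\cA_k|)^NN\ln|G|\rfloor+1$. A given point is missed by $M_k$ independent uniform translates of $\cA_k^N$ with probability at most $\exp(-M_k(|\cA_k|/|G|)^N)<|G|^{-N}$. So some $M_k$ translates cover $G^N$, and we fix them.

\emph{Messages and decoding.} User $k$ sends the index of a translate $\bc_k+\cA_k^N$ containing $\bx_k$. Write $\bx_k=\bc_k+\bz_k$. By~\eqref{eq:sym}, the server knows $\sum_k\alpha_k\bz_k=-\sum_k\alpha_k\bc_k$. By~\eqref{eq:aligned} in each of the $N$ blocks, this determines $\bz_2-\bz_1$, and hence $\by=\lambda(\bc_2-\bc_1+\bz_2-\bz_1)$.

\emph{Rate.} As $N\to\infty$, $R_k=\log M_k/(N\log|G|)$ tends to $1-\log|\cA_k|/\log|G|$.
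\end{proofbody}

\subsection{Proof of Theorem~\ref{thm:intervals}}\label{sec:proof_intervals}

\begin{proofbody}
We may take $\alpha=(u,v,-h)$ as in~\eqref{eq:lift}, with $h\geq3$. Let $r_1=\lceil(h+1)/2\rceil$ and $r_2=\lfloor(h+1)/2\rfloor$, so that $r_1+r_2=h+1$, $r_2\geq h/2$ and $r_1r_2\geq h(h+2)/4$. Write $I_r=\{0,1,\ldots,r-1\}$.

\emph{Three short intervals.} The difference $d$ of two points of $I_{r_1}\times I_{r_2}\times I_{r_2}$ has $|d_i-d_j|\leq r_1+r_2-2<h$. By Lemma~\ref{lem:short}, these intervals form an aligned triple in $\Fp$, of size
\begin{equation}\label{eq:short}
r_1r_2^2\ \geq\ h^2(h+2)/8.
\end{equation}

\emph{Integer triples.} Call finite nonempty sets $\cS_1,\cS_2,\cS_3\subseteq\Z$ aligned if~\eqref{eq:aligned} holds over $\Z$ for the weighted sum $t=uz_1+vz_2-hz_3$. Their \emph{span} is $\max t-\min t+1$, and it exceeds the diameter of each $\cS_k$. For real $x\geq1$, let $g(x)$ be the largest size of an aligned integer triple of span at most $x$. If the span is at most $p$, reduction modulo $p$ is injective on each $\cS_k$ and on the values of $t$. So $\Fp$ contains an aligned triple of size $g(p)$.

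\emph{Digits.} Let $(\cS_k)$ and $(\cS'_k)$ be aligned, with spans $M$ and $M'$. The set $\cS_k+M\cS'_k$ has $|\cS_k||\cS'_k|$ elements. The weighted sum for these three sets is $t+Mt'$, which determines $t$ and $t'$ because $t$ lies in a fixed run of $M$ consecutive integers. They are therefore aligned, with span $MM'$, and
\begin{equation}\label{eq:mult}
g(xx')\geq g(x)g(x').
\end{equation}

\emph{One long interval.} The integer triple $(I_{r_1},I_{r_2},I_r)$ is aligned for every $r\geq1$. Indeed, suppose a difference $d$ satisfies $ud_1+vd_2=hd_3$. Then $h$ divides $u(d_1-d_2)$, hence $d_1-d_2$. Since $|d_1-d_2|<h$, we get $d_1=d_2$, and then $d_3=d_1$. The span is $w+h(r-1)$, where $w=(r_1-1)u+(r_2-1)v+1$. For $x\geq w$ this gives
\begin{equation}\label{eq:long}
g(x)\ \geq\ r_1r_2\Big(\Big\lfloor\frac{x-w}{h}\Big\rfloor+1\Big)\ \geq\ f(x),\qquad\text{where }f(x)=\frac{r_1r_2}{h}(x-w).
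\end{equation}

Suppose that $f(x)\geq x^{1.02}$ at $x=x_0$ and at $x=x_0^2$, for some $x_0>1$. As $f(x)-x^{1.02}$ is concave, $g(x)\geq x^{1.02}$ on all of $[x_0,x_0^2]$. By~\eqref{eq:mult} and induction, the same holds for every $x\geq x_0$. This settles all $p\geq x_0$. It remains to choose $x_0$ and to treat $p<x_0$.

\emph{Heights $h\geq7$.} Take $x_0=h^2$. Since $r_1\geq r_2$ and $u\leq v$, we have $w\leq h(h-1)/2+1\leq h^2/2$. Thus $f(x)\geq\frac{h+2}{4}(x-h^2/2)$ for $x\geq h^2$, and
\begin{equation*}
f(h^2)\geq\frac{h+2}{8}\,h^2\geq h^{2.04},\qquad f(h^4)\geq\frac{h+2}{5}\,h^4\geq h^{4.08}.
\end{equation*}
The last step in each chain holds at $h=7$, where $7^{0.04}<1.09$ and $7^{0.08}<1.17$, and $(h+2)h^{-0.04}$ and $(h+2)h^{-0.08}$ increase for $h\geq7$. If $p<h^2$, the size in~\eqref{eq:short} is at least $h^{2.04}>p^{1.02}$.

\emph{Heights $3\leq h\leq6$.} Take $x_0=31$. For $h=3,4,5,6$, the conditions in~\eqref{eq:lift} give $w=4,6,11,14$, and $f(x)$ equals
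\begin{equation*}
\tfrac43(x-4),\qquad\tfrac32(x-6),\qquad\tfrac95(x-11),\qquad2(x-14),
\end{equation*}
respectively. In each case $f(31)\geq34>31^{1.02}$ and $f(961)>34^2>961^{1.02}$. For the primes $7\leq p<31$, the next table lists the larger of $r_1r_2^2$ and, where it applies, the middle expression in~\eqref{eq:long} at $x=p$. Some of the listed pairs $(h,p)$ do not occur, which is harmless.
\begin{center}
\begin{tabular}{lccccccc}
\toprule
$p$ & $7$ & $11$ & $13$ & $17$ & $19$ & $23$ & $29$\\
$\lceil p^{1.02}\rceil$ & $8$ & $12$ & $14$ & $18$ & $21$ & $25$ & $32$\\
\midrule
$h=3$ & $8$ & $12$ & $16$ & $20$ & $24$ & $28$ & $36$\\
$h=4$ & $12$ & $12$ & $\mathbf{12}$ & $18$ & $24$ & $30$ & $36$\\
$h=5$ & $27$ & $27$ & $27$ & $27$ & $27$ & $27$ & $36$\\
$h=6$ & $36$ & $36$ & $36$ & $36$ & $36$ & $36$ & $36$\\
\bottomrule
\end{tabular}
\end{center}
Only the entry $h=4$, $p=13$ is too small. There the triple in~\eqref{eq:sym} is proportional to a permutation of $(1,3,9)$, so $\lambda=-\alpha_1/\alpha_2\in\{4,10\}$, which was excluded.
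\end{proofbody}

\subsection{Proof of Theorem~\ref{thm:thirteen}}\label{sec:proof_thirteen}

We need an independent set in the third strong power of the $13$-cycle. Its existence is due to Baumert et al.~\cite{Baumert}, and the description by a cyclic group and rounding is also known from the literature on circular graphs (see~\cite{Polak_Schrijver} for the method). We include the short verification.

\begin{lemma}[Packing in the $13$-cycle]\label{lem:cycle}
There is a set $\cI\subseteq\F_{13}^3$ with $|\cI|=247$ such that no two distinct elements differ by a vector in $\{0,\pm1\}^3$.
\end{lemma}

\begin{proof}
For $t\in\Z/247\Z$, represent the entries of $(t,19t,117t)$ in $[0,246]$ and apply $z\mapsto\lfloor z/19\rfloor\in\{0,\ldots,12\}$ to each. If the images of two residues differ by $0$ or $\pm1$ modulo $13$, the residues are at circular distance at most $37$ modulo $247$. So it suffices to show that no $t\neq0$ has $t$, $19t$ and $117t$ all within distance $37$ of $0$. By symmetry, let $1\leq t\leq37$. The condition on $19t$ means $t\equiv0,\pm1\pmod{13}$, so $t\in\{1,12,13,14,25,26,27\}$. For these values $117t$ is $117,169,39,156,208,78,195$ modulo $247$, each at distance at least $39$ from $0$.
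\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thirteen}]
For both cross-ratios $\alpha$ is a permutation of $(1,3,9)$, so we take $\alpha=(1,3,9)$.

\emph{A triple in the plane.} In $\F_{13}^2$, let
\begin{equation*}
\cS_1=\{(0,0),(1,0),(7,1)\},\quad \cS_2=\{(0,0),(1,0),(7,9)\},\quad \cS_3=\{(0,0),(1,0),(2,0)\}.
\end{equation*}
Then $3\cS_2=\{(0,0),(3,0),(8,1)\}$ and $9\cS_3=\{(0,0),(9,0),(5,0)\}$. Call the two coordinates of $z_1+3z_2+9z_3$ its \emph{position} and its \emph{level}. The positions of the $27$ weighted sums are as follows.
\begin{center}
\begin{tabular}{lccc}
\toprule
 & $z_3=(0,0)$ & $z_3=(1,0)$ & $z_3=(2,0)$\\
\midrule
level $0$ & $0,1,3,4$ & $9,10,12,0$ & $5,6,8,9$\\
level $1$ & $7,8,9,10$ & $3,4,5,6$ & $12,0,1,2$\\
level $2$ & $2$ & $11$ & $7$\\
\bottomrule
\end{tabular}
\end{center}
We read off two facts.
\begin{enumerate}
\item[(i)] The triple $(\cS_1,\cS_2,\cS_3)$ is aligned. The only repetitions within a level are the positions $0$ and $9$ on level $0$. In terms of the first coordinates of $z_1,z_2,z_3$, they come from the pairs $(0,0,0),(1,1,1)$ and $(0,0,1),(1,1,2)$, and both are common shifts.
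\item[(ii)] Sums with equal positions have levels differing by at most $1$, since $2$, $11$ and $7$ do not appear on level $0$.
\end{enumerate}

\emph{Packing the levels.} In $(\F_{13}^2)^3$, take the Cartesian cubes $\cA_1=\cS_1^3$ and $\cA_2=\cS_2^3$, and let
\begin{equation*}
\cA_3=\cS_3^3+\big\{\big((0,3w_1),(0,3w_2),(0,3w_3)\big):\ w\in\cI\big\}.
\end{equation*}
The size is $27^3\cdot247$. Since $9\cdot3=1$ in $\F_{13}$, block $j$ of a weighted sum is an entry of the table with $w_j$ added to its level.

\emph{Alignment.} Suppose two weighted sums, using $w,w'\in\cI$, are equal. In every block the two table entries have the same position, so $w_j-w_j'\in\{0,\pm1\}$ by (ii). Lemma~\ref{lem:cycle} gives $w=w'$. The table entries then agree in level as well, and (i) shows that the two choices differ by a common shift in each block. So the triple is aligned, and Proposition~\ref{prop:cover} gives
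\begin{equation*}
C\leq2-\frac{\ln(4861701/4826809)}{6\ln13}<2-\frac{0.0072}{15.4}<1.9996.\qedhere
\end{equation*}
\end{proof}

\begin{remark}[Shannon capacity]
The argument works with any number of blocks, so $C\leq3-\frac12\log_{13}(27\,\Theta)$, where $\Theta$ is the Shannon capacity of the $13$-cycle. The recent bound $\Theta>6.3$ of~\cite{Itty} improves the constant $1.9996$ to $1.9988$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:converse}}\label{sec:proof_converse}

All sets in this section are nonempty subsets of finite vector spaces over $\Fp$. Petridis's lemma~\cite[Proposition~2.1]{Petridis} shows that if $|P+Q|\leq\tau|P|$, then some nonempty $Y\subseteq P$ satisfies
\begin{equation}\label{eq:petridis}
|S+Y+Q|\leq\tau|S+Y|\qquad\text{for every set }S.
\end{equation}
In the next two lemmas, $e$ and $e'$ are positive integers, not divisible by $p$, that occur in an addition chain $c_0,\ldots,c_\ell$.

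\begin{lemma}[Dilates of one set]\label{lem:chain}
If $|Z+Z|\leq\tau|Z|$, then $|eZ+e'Z|\leq\tau^{\ell+3}|Z|$.
\end{lemma}

\begin{proof}
Take $Y\subseteq Z$ from~\eqref{eq:petridis} with $P=Q=Z$. For every integer $c$ and set $S$,
\begin{equation}\label{eq:remove}
|S+cY+cY|\leq|S+cY+cZ|\leq\tau|S+cY|.
\end{equation}
This follows by dilation if $p\nmid c$, and from $\tau\geq1$ otherwise.

We claim that $|c_{i_1}Y+\cdots+c_{i_r}Y|\leq\tau^{j+r-1}|Y|$ whenever $r\geq1$ and all indices are at most $j$. For $j=0$, apply~\eqref{eq:remove} $r-1$ times. For $j\geq1$, we may assume by induction that the index $j$ occurs $s\geq1$ times. Remove $s-1$ occurrences by~\eqref{eq:remove}, and replace the last using $c_jY\subseteq c_iY+c_{i'}Y$, where $c_j=c_i+c_{i'}$ and $i,i'<j$. This leaves $r-s+2$ terms with indices at most $j-1$. The resulting exponent is $(s-1)+(j-1)+(r-s+1)=j+r-1$, as claimed.

Finally, $|eZ+e'Z|\leq|eY+eZ+e'Y+e'Z|\leq\tau^2|eY+e'Y|\leq\tau^{\ell+3}|Y|$.
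\end{proof}

Call a pair $(P,Q)$ \emph{separated} if $e(P-P)\cap e'(Q-Q)=\{0\}$, or equivalently $|eP+e'Q|=|P||Q|$. The property passes to subsets, to translates of either set, and to Cartesian powers.

\begin{lemma}[Sumsets of separated pairs]\label{lem:bm}
Every separated pair satisfies $|P+Q|\geq(|P||Q|)^{(1+\gamma_0)/2}$ with $\gamma_0=1/(\ell+5)$.
\end{lemma}

\begin{proof}
For a separated pair, write $N=\sqrt{|P||Q|}$ and $|P+Q|=KN$, so that $1\leq K\leq N$. Let $\gamma\in[0,1]$ be the infimum of $\log K/\log N$ over all separated pairs with $N>1$, in all dimensions. Then $|P+Q|\geq N^{1+\gamma}$ for every separated pair, and we must show $\gamma\geq\gamma_0$. Fix a separated pair with $N>1$.

\emph{Popular sums.} Each $s\in P+Q$ has between $1$ and $N$ representations as $a+b$ with $a\in P$, $b\in Q$. Put $J=1+\log_2N$. By dyadic pigeonholing, there is $t\geq1$ such that the set $Z$ of sums having at least $t$ and fewer than $2t$ representations accounts for at least $N^2/J$ pairs $(a,b)$. Hence
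\begin{equation}\label{eq:popular}
t|Z|\geq\frac{N^2}{2J},\qquad |Z|\leq KN,\qquad t\geq\frac{N}{2JK}.
\end{equation}
We bound $\tau=|Z+Z|/|Z|$ from both sides.

\emph{Lower bound on $\tau$.} By averaging, there are $b\in Q$ with $|Z\cap(P+b)|\geq|P|/J$ and $a\in P$ with $|Z\cap(a+Q)|\geq|Q|/J$. These two subsets of $Z$ form a separated pair, so $|eZ+e'Z|\geq N^2/J^2$. Lemma~\ref{lem:chain} and~\eqref{eq:popular} give
\begin{equation}\label{eq:taulow}
\tau^{\ell+3}\geq\frac{N}{J^2K}.
\end{equation}

\emph{Fibers.} Let $z=s+s'$ with $s,s'\in Z$. The sets $P'=P\cap(s-Q)$ and $Q'=Q\cap(s'-P)$ form a separated pair, and each has at least $t$ elements, so $|P'+Q'|\geq t^{1+\gamma}$. For $a\in P'$ and $b\in Q'$, both $a+b$ and $z-(a+b)=(s'-b)+(s-a)$ lie in $P+Q$. So every $z\in Z+Z$ is the sum of at least $t^{1+\gamma}$ ordered pairs from $P+Q$, and $K^2N^2\geq\tau|Z|\,t^{1+\gamma}$. With~\eqref{eq:popular},
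\begin{equation}\label{eq:tauup}
\tau\leq2JK^2\Big(\frac{N}{2JK}\Big)^{-\gamma}.
\end{equation}

\emph{Powers.} Eliminate $\tau$ between~\eqref{eq:taulow} and~\eqref{eq:tauup}, and apply the result to the $r$th Cartesian powers of $P$ and $Q$. This replaces $N$, $K$ and $J$ by $N^r$, $K^r$ and $1+r\log_2N$. Taking $r$th roots and letting $r\to\infty$ leaves
\begin{equation*}
(N/K)^{\gamma+1/(\ell+3)}\leq K^2.
\end{equation*}
Letting $\log K/\log N$ tend to $\gamma$, we obtain $(1-\gamma)\big(\gamma+\frac1{\ell+3}\big)\leq2\gamma$. Therefore $(\ell+3)\gamma\geq\frac{1-\gamma}{1+\gamma}\geq1-2\gamma$, that is, $\gamma\geq1/(\ell+5)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
\emph{Bins.} This step follows~\cite{Sun}. In the coordinates~\eqref{eq:sym}, let $\cA_k$ be a largest bin of user $k$, so that $|\cA_k|\geq q^{L(1-R_k)}$. Let $i,j,k$ be distinct. Every $(\bx_i,\bx_j)\in\cA_i\times\cA_j$ extends to an input, and on these inputs the message of user $k$ determines $\bx_i-\bx_j$. Thus
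\begin{equation}\label{eq:image}
|\cA_i-\cA_j|\leq q^{LR_k}.
\end{equation}
Two such pairs with the same value of $\alpha_i\bx_i+\alpha_j\bx_j$ have the same $\bx_k$, hence the same messages and the same $\bx_i-\bx_j$. Since $\alpha_i+\alpha_j\neq0$, they are equal. Difference sets are symmetric, so
\begin{equation}\label{eq:direct}
\alpha_i(\cA_i-\cA_i)\cap\alpha_j(\cA_j-\cA_j)=\{\boldsymbol 0\}.
\end{equation}

\emph{Rate.} Let $m$ be the lift fixed in Section~\ref{sec:height}. By~\eqref{eq:direct}, the pair $(\cA_i,-\cA_j)$ is separated for $e=|m_i|$ and $e'=|m_j|$, which lie in a chain of length $\ell=\ell(\lambda)$. Lemma~\ref{lem:bm} and~\eqref{eq:image} give $2R_k\geq(1+\gamma_0)(2-R_i-R_j)$. Summing over $k$, the sum-rate $R$ satisfies $R\geq(1+\gamma_0)(3-R)$, so
\begin{equation*}
R\geq\frac{3(\ell+6)}{2\ell+11}=\frac32+\frac{3}{4\ell+22}.
\end{equation*}
With~\eqref{eq:yao}, this is~\eqref{eq:converse}.

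\emph{Characteristic seven.} Here $\alpha$ is a permutation of $(1,2,4)$, so the users can be arranged in a cycle in which the successor $j$ of $i$ has $\alpha_j=2\alpha_i$. Apply~\eqref{eq:petridis} to $P=\cA_i$ and $Q=-\cA_j$, with $\tau=|P+Q|/|P|$. By~\eqref{eq:direct},
\begin{equation*}
|Y||Q|=|Y+2Q|\leq|Y+Q+Q|\leq\tau^2|Y|.
\end{equation*}
So $|\cA_i-\cA_j|\geq|\cA_i||\cA_j|^{1/2}$, and~\eqref{eq:image} gives $R_k\geq(1-R_i)+(1-R_j)/2$. Summing around the cycle yields $R\geq\frac32(3-R)$, that is, $R\geq9/5$.
\end{proof}

\section{Discussion}\label{sec:discussion}

Together with~\cite{Sun}, Theorem~\ref{thm:main} identifies when each extreme value of the capacity occurs: $3/2$ exactly outside the prime subfield, and $2$ exactly at the harmonic cross-ratios. Three questions remain.

\emph{Exact values.} We do not know $C$ for any non-harmonic $\lambda\in\Fp$. In particular, we do not know whether the triple of Example~\ref{ex:seven} is optimal for $p=7$.

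\emph{The second-order term.} The proof of Theorem~\ref{thm:intervals} gives $g(h^2)\geq h^3/8$ for $h\geq7$. By~\eqref{eq:mult} and Proposition~\ref{prop:cover}, for fixed $h\geq7$ and $p\to\infty$,
\begin{equation*}
C\leq\frac32+\frac{3}{2\log_2h}+o(1).
\end{equation*}
In this regime, for large $h$, our bounds on $C-3/2$ are about a factor $2$ apart.

\emph{Vanishing error.} By Appendix~\ref{app:ve}, the only case in which decoding all the data might be optimal under vanishing error is $p=3$, $\lambda=-1$. There all three $\alpha_k$ coincide and our construction fails.

\appendix

\section{Vanishing error}\label{app:ve}

This appendix shows that the two error criteria lead to different capacities. We state the result, give a coding lemma, and apply it to three choices of offsets.

\subsection{Vanishing-error capacity and the results}

Let $(\ba,\bb)$ be uniform. The \emph{vanishing-error capacity} $C^{\mathrm{ve}}$ is the infimum of the sum-rates attained by sequences of codes with $L\to\infty$ and error probability tending to $0$. Clearly $C^{\mathrm{ve}}\leq C$. For harmonic $\lambda$, the range given in~\cite{Sun} is $[12/7,2]$.

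\begin{theorem}[Vanishing error]\label{thm:ve}
Let $\lambda\in\Fp\setminus\{0,1\}$ have height $h$.
\begin{enumerate}
\item If $\lambda$ is harmonic and $p\geq5$, then $C^{\mathrm{ve}}<1.985$, whereas $C=2$.
\item If $\lambda$ is not harmonic, then $C^{\mathrm{ve}}\leq21/11$.
\item As $h\to\infty$, uniformly in $q$,
\begin{equation*}
C^{\mathrm{ve}}\leq\frac32+\frac{3\log_2\sqrt3+o(1)}{4\log_2h}.
\end{equation*}
Hence there is an absolute constant $h_0$ such that $C^{\mathrm{ve}}<C$ whenever $h\geq h_0$. This covers all but at most $4h_0^2$ cross-ratios in each $\Fp$.
\end{enumerate}
\end{theorem}

\subsection{Random offsets}

The lemma below replaces the sets of an aligned triple by probability distributions. Any remaining uncertainty about the demand is removed by the linear hashing of K\"orner and Marton~\cite{Korner_Marton}. We use the linear form of the Slepian--Wolf theorem~\cite{Csiszar}: for $N$ independent copies of a finitely valued pair $(V,W)$ with $V\in\Fp$, and any number of rows that is at least $N(H(V|W)+\epsilon)$ in $p$-ary units, some matrix $\Psi$ over $\Fp$ allows $V^N$ to be recovered from $(\Psi V^N,W^N)$ with error probability tending to $0$ as $N\to\infty$.

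\begin{lemma}[Codes from random offsets]\label{lem:ve}
Let $Z_1,Z_2,Z_3$ be independent random variables in $\Fp$, not all constant. With $T=\sum_k\alpha_kZ_k$ and $D=Z_2-Z_1$,
\begin{equation}\label{eq:ve}
C^{\mathrm{ve}}\leq3-\frac{H(Z_1)+H(Z_2)+H(Z_3)-2H(D|T)}{H(T)}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Matrices.} Use $p$-ary units and fix $\epsilon>0$. Let $\bz_k,\bt,\bd$ collect $N$ independent copies of $Z_k,T,D$, and let $P_k$ be the law of $\bz_k$. Let $L_0$ be the least multiple of $n$ with $L_0\geq N(H(T)+\epsilon)$, and let $L_1=\lceil N(H(D|T)+\epsilon)\rceil$. Choose matrices $\Phi$ and $\Psi$, with $L_0$ and $L_1$ rows, such that $\bt$ is recovered from $\Phi\bt$, and $\bd$ from $(\Psi\bd,\bt)$, with error probability $o(1)$. The code has block length $L_0/n$, and we view the observations in $\Fp^{L_0}$.

Fixing the other two offsets at their most favorable values turns the decoder for $\bt$ into a decoder for $\bz_k$ from $\Phi\bz_k$, with error probability $o(1)$. Let $\cT_k$ consist of the vectors $\bz$ that it decodes correctly and that satisfy $P_k(\bz)\leq p^{-N(H(Z_k)-\epsilon)}$. Then $\Phi$ is injective on $\cT_k$, and $P_k(\cT_k)\to1$.

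\emph{Messages.} Give user $k$ a list of $M_k=\lceil p^{L_0-N(H(Z_k)-2\epsilon)}\rceil$ pairs $(\bc,\theta)$, uniform on $\Fp^{L_0}\times[0,1]$ and independent within and across lists. A pair is \emph{accepted} if $\bx_k=\bc+\Phi\bz$ for some $\bz\in\cT_k$ with $\theta\leq P_k(\bz)p^{N(H(Z_k)-\epsilon)}$. The user sends the index of the first accepted pair, which gives $\bx_k=\bc_k+\Phi\bz_k$. Users $1$ and $2$ also send $\Psi\bz_1$ and $\Psi\bz_2$.

\emph{Distribution of the offsets.} Fix the input. A pair is accepted with offset $\bz\in\cT_k$ with probability $P_k(\bz)p^{N(H(Z_k)-\epsilon)-L_0}$. So no pair is accepted with probability at most $\exp(-p^{N\epsilon}P_k(\cT_k))=o(1)$, and otherwise the chosen offset has law $P_k$ conditioned on $\cT_k$. The lists are independent, so the joint law of the three offsets is within $o(1)$ of $P_1\times P_2\times P_3$ in total variation.

\emph{Decoding and rate.} The server computes $\Phi\bt=-\sum_k\alpha_k\bc_k$ and $\Psi\bd=\Psi\bz_2-\Psi\bz_1$. It decodes $\bt$ and then $\bd$, and outputs $\lambda(\bc_2-\bc_1+\Phi\bd)$. The error probability averaged over the lists is $o(1)$, so the same is true for some fixed lists. Since $H(T)\geq H(Z_k)$, the sum-rate is $\big(3L_0-N\sum_k(H(Z_k)-2\epsilon)+2L_1+O(1)\big)/L_0$. Letting $N\to\infty$ and then $\epsilon\to0$ gives~\eqref{eq:ve}.
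\end{proof}

\subsection{Proof of Theorem~\ref{thm:ve}}

\begin{proofbody}
Entropies are now in bits, which does not affect the ratio in~\eqref{eq:ve}.

\emph{Part 1: harmonic cross-ratios.} We exploit the known fact that the sum and the difference of independent variables can have unequal entropies~\cite{Lapidoth_Pete}. After scaling and renaming the users, $\alpha=(1,1,-2)$. Let the $Z_k$ take values in $\{0,1\}$, with
\begin{equation*}
\Pr(Z_1=0)=\Pr(Z_2=1)=\tfrac1{20},\qquad\Pr(Z_3=1)=\tfrac12.
\end{equation*}
Then $T$ takes the values $-2,-1,0,1,2$, which are distinct for $p\geq5$, with probabilities $19,362,38,362,19$ divided by $800$. Hence $H(T)<1.501$.

If $T=\pm2$, the offsets are determined. If $T=0$, they are $(0,0,0)$ or $(1,1,1)$ with equal probability, and $D=0$. If $T=\pm1$, then $Z_3$ is determined, and $(Z_1,Z_2)$ is $(1,0)$ or $(0,1)$ with odds $361:1$. Therefore $H(D|T)=\beta$ and $H(Z_1,Z_2,Z_3|T)=\frac{19}{400}+\beta$, where
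\begin{equation*}
400\beta=\log_2362+361\log_2\tfrac{362}{361}<8.5+\log_2\mathrm e<9.95.
\end{equation*}
Since $\sum_kH(Z_k)=H(T)+H(Z_1,Z_2,Z_3|T)$, Lemma~\ref{lem:ve} gives
\begin{equation*}
C^{\mathrm{ve}}\leq2-\frac{19/400-\beta}{H(T)}<2-\frac{9.05}{400\cdot1.501}<1.985.
\end{equation*}

\emph{Part 2: non-harmonic cross-ratios.} Let the $Z_k$ be uniform on $\{0,1\}$. As $h\geq3$, Lemma~\ref{lem:short} shows that only $(0,0,0)$ and $(1,1,1)$ share a value of $T$. So $H(D|T)=0$, $H(T)=11/4$, and $C^{\mathrm{ve}}\leq3-12/11=21/11$.

\emph{Part 3: large height.} Fix $\eta>0$. By truncating a Gaussian far out and rescaling, choose a random variable $V$ on $[0,1)$ whose variance $\sigma^2$ and differential entropy $\mathsf h(V)$ satisfy $\log_2(2\pi\mathrm e\sigma^2)\leq2\mathsf h(V)+\eta$. Let $r=\lfloor(h+1)/2\rfloor$, and let the $Z_k$ be independent copies of $\lfloor rV\rfloor$. Lemma~\ref{lem:short} gives $H(D|T)=0$. As $h\to\infty$,
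\begin{equation*}
H(Z_k)=\log_2r+\mathsf h(V)+o(1),\qquad\operatorname{Var}Z_k=(1+o(1))r^2\sigma^2.
\end{equation*}
The variable $T$ is a function of the integer vector $(Z_1-Z_3,Z_2-Z_3)$, whose covariance matrix is $\Sigma=\operatorname{Var}Z_1\cdot\left[\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right]$. Add to this vector an independent uniform point of the unit square. The Gaussian bound on differential entropy then gives
\begin{equation*}
H(T)\leq\log_2\big(2\pi\mathrm e\sqrt{\det(\Sigma+\mathbf I/12)}\big)\leq2H(Z_1)+\delta,\qquad\delta=\log_2\sqrt3+\eta+o(1).
\end{equation*}
By Lemma~\ref{lem:ve},
\begin{equation*}
C^{\mathrm{ve}}\leq3-\frac{3H(Z_1)}{2H(Z_1)+\delta}\leq\frac32+\frac{3\delta}{4H(Z_1)}.
\end{equation*}
Here $H(Z_1)=(1+o(1))\log_2h$ and $\eta$ is arbitrary, which proves the stated bound. Since $\log_2\sqrt3<0.8$, it is below~\eqref{eq:converse} once $h\geq h_0$. Finally, a lift determines $\lambda=-m_1/m_2$, so fewer than $4h_0^2$ cross-ratios have height below $h_0$.
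\end{proofbody}

\begin{thebibliography}{99}
\small

\bibitem{Sun} H.~Sun, ``Capacity meets the four subspace problem: Distributed linear computation and the cross-ratio,'' arXiv:2610.42023, 2026.

\bibitem{Con_Tamo} R.~Con and I.~Tamo, ``Nonlinear repair of Reed--Solomon codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, 2022; arXiv:2104.01652.

\bibitem{Sun_generic} H.~Sun, ``Capacity of generic symmetric distributed linear computation: The geometry of relations,'' arXiv:2611.09636, 2026.

\bibitem{Ruzsa} I.~Z. Ruzsa, ``Solving a linear equation in a set of integers I,'' \emph{Acta Arith.}, vol.~65, 1993.

\bibitem{Petridis} G.~Petridis, ``New proofs of Pl\"unnecke-type estimates for product sets in groups,'' \emph{Combinatorica}, vol.~32, 2012; arXiv:1101.3507.

\bibitem{Bukh} B.~Bukh, ``Sums of dilates,'' \emph{Combin. Probab. Comput.}, vol.~17, 2008; arXiv:0711.1610.

\bibitem{GGMT} W.~T. Gowers, B.~Green, F.~Manners and T.~Tao, ``On a conjecture of Marton,'' \emph{Ann. of Math.}, vol.~201, 2025.

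\bibitem{Yao} A.~C. Yao, ``On the evaluation of powers,'' \emph{SIAM J. Comput.}, vol.~5, 1976.

\bibitem{Baumert} L.~D. Baumert, R.~J. McEliece, E.~Rodemich, H.~C. Rumsey, R.~Stanley and H.~Taylor, ``A combinatorial packing problem,'' in \emph{Computers in Algebra and Number Theory}, Amer. Math. Soc., 1971.

\bibitem{Polak_Schrijver} S.~Polak and A.~Schrijver, ``New lower bound on the Shannon capacity of $C_7$ from circular graphs,'' \emph{Inform. Process. Lett.}, vol.~143, 2019; arXiv:1808.07438.

\bibitem{Itty} N.~Itty, C.~D. Rosin, C.~Carstensen and D.~Reichman, ``Improved lower bounds for the Shannon capacity of odd cycles,'' arXiv:2607.21517, 2026.

\bibitem{Korner_Marton} J.~K\"orner and K.~Marton, ``How to encode the modulo-two sum of binary sources,'' \emph{IEEE Trans. Inf. Theory}, vol.~25, 1979.

\bibitem{Csiszar} I.~Csisz\'ar, ``Linear codes for sources and source networks: Error exponents, universal coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~28, 1982.

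\bibitem{Lapidoth_Pete} A.~Lapidoth and G.~Pete, ``On the entropy of the sum and of the difference of independent random variables,'' in \emph{Proc. IEEE 25th Convention of Electrical and Electronics Engineers in Israel}, 2008.

\end{thebibliography}

\end{document}
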